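# Compatibility of Equations and Spaces via Stateful Runners

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set of equations is compatible with a space if continuous operations on that space can satisfy it. Taylor asked whether, for a fixed finite simplicial complex, compatibility is decidable or at least recursively enumerable. We show that for the unit interval it is $\Sigma^1_1$-complete. For arbitrary finite complexes we prove a dichotomy: compatibility is recursively enumerable if every finite set of equations satisfiable up to homotopy is satisfiable exactly, and $\Sigma^1_1$-complete otherwise. We also obtain equations that are compatible with the interval but have no piecewise multilinear, or even Hölder continuous, solution on any finite complex other than a point. This answers another question of Taylor. The proofs translate between compact models and infinite branches of trees, presented as stateful runners, the machines of the theory of monad-comonad interaction laws.

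## 1 Introduction

Can one tell, by inspecting finitely many equations, whether continuous operations on the unit interval can satisfy them?

Sometimes one can: the interval carries a continuous lattice structure and no continuous group structure. To state the general problem, call a finite set of equations between finitary terms a *theory*. A *model* of a theory on a space $A$ interprets its symbols by continuous operations that satisfy the equations identically. If there is such a model, the theory is *compatible* with $A$. We write $\mathrm{Comp}(A)$ for the set of theories compatible with $A$.

Taylor [17] proved that $\mathrm{Comp}(\mathbb R)$ is undecidable. For finite simplicial complexes he raised the following questions [18, Sect. 9.4].

- (a) For a fixed complex $A$, is $\mathrm{Comp}(A)$ decidable? Is it recursively enumerable (r.e.)?
- (b) Are the theories compatible with some nontrivial complex generated, under interpretability, by an effectively given sequence of theories?
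- (c) Does each of these theories have a piecewise multilinear model on some nontrivial complex? If not, does a reasonable larger class of operations suffice?

We present our answers in the language of Katsumata, Rivas and Uustalu [7]. They read a term as a computation that issues requests, and study a monad through the machines that can answer those requests consistently with its equations. The greatest such machine is given by the Sweedler dual of the monad, and it may be empty.

When a request has countably many possible answers, this emptiness question is as hard as well-foundedness. We show that finitely many finitary equations can force a compact space to supply a machine of this kind. Compactness is what makes the machine commit to a finite answer. Conversely, every such machine yields a model on the interval.

Our results are these.

1. For a family of monads with one countable-arity operation, we construct theories whose nontrivial compact models yield runners, and conversely (Sections 2 and 3).
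2. For every finite complex $A$, the set $\mathrm{Comp}(A)$ is either r.e. or $\Sigma^1_1$-complete, and a homotopical criterion says which. It is $\Sigma^1_1$-complete for the interval, for $S^3$ and $S^7$, and also for $\mathbb R$. Question (b) has a negative answer (Section 4).
3. A modulus of continuity of a model bounds the answers of a runner. This gives a negative answer to (c), for any class of operations with hyperarithmetical moduli (Section 5).

We use basic facts about monads, homotopy and the analytical hierarchy [12]. Completeness and hardness refer to many-one reductions. In particular, a $\Sigma^1_1$-complete set is not arithmetical.

All spaces are nonempty and Hausdorff. A space is *nontrivial* if it has more than one point. It is *tame* if it is compact, or connected and locally compact. Finite complexes are realized in Euclidean space with rational vertices.

## 2 Protocols and machines

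We first describe the machines that will be encoded.

### 2.1 Runners

A *runner* of a monad $T$ on $\mathbf{Set}$ is a set $Y$ of states with a monad map from $T$ to the state monad $X\mapsto (X\times Y)^Y$ [7,19].

Suppose $T$ is presented by operations and equations. A runner then amounts to a map $Y\to I\times Y$ for each operation of arity $I$, which selects an argument and a next state. From any state, the two sides of each equation must return the same variable and the same final state.

Runners are the coalgebras of the Sweedler dual $T^\bullet$, so the final runner has carrier $T^\bullet 1$ [7, Sect. 4]. We call $T$ *degenerate* if all its runners are empty.

**Example 1.** A runner on $Y$ gives continuous operations on $A^Y$ that satisfy the equations of $T$, for any space $A$. If an operation sends $y$ to $(i,y')$, coordinate $y$ of its result is coordinate $y'$ of its $i$-th argument.

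This construction does not suit our purpose. It produces powers of spaces, and it has no converse: semilattices have compact models, although a commutative binary operation makes a monad degenerate [7, Sect. 2.2]. Section 3 gives a replacement.

### 2.2 The monad of a protocol

A *protocol* $P$ is a decidable relation $\rhd$ on $\mathbb N$ such that $0\rhd n$ for all $n>0$, and $m\rhd 0$ for no $m$. We read $m\rhd n$ as "the answer $n$ may follow the answer $m$".

The monad $T_P$ is presented by one $\mathbb N$-ary operation $\mathsf{ask}$ and one equation:
$$\mathsf{ask}(\lambda m.\,\mathsf{ask}(\lambda n.\ \text{if } m\rhd n \text{ then } x \text{ else } x'))=\mathsf{ask}(\lambda m.\,\mathsf{ask}(\lambda n.\,x)).$$
A runner of $T_P$ is thus a map $\langle \mathsf{out},\mathsf{next}\rangle:Y\to\mathbb N\times Y$ with $\mathsf{out}(y)\rhd\mathsf{out}(\mathsf{next}(y))$ for all $y$.

A *behavior* is an infinite sequence $m_0\rhd m_1\rhd\cdots$. The behaviors, with head and tail, form the final runner. The unique runner map into it sends a state to its stream of outputs.

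### 2.3 A degeneracy criterion

Call a set $S\subseteq\mathbb N$ *live* if $0\in S$ and every $m\in S$ has some $n\in S$ with $m\rhd n$.

**Lemma 1.** *The monad $T_P$ is nondegenerate iff $P$ has a behavior iff $P$ has a live set.*

*Proof.* The first equivalence holds because the behaviors form the final runner. The entries of a behavior, together with $0$, form a live set. In a live set, we obtain a behavior by starting at $0$ and repeatedly choosing a successor. ∎

We need two theorems of Kleene [12, Ch. 16].

- There is a uniformly decidable sequence of trees $U_i\subseteq\mathbb N^*$ such that $\{i : U_i \text{ has an infinite branch}\}$ is $\Sigma^1_1$-complete.
- There is a decidable tree that has an infinite branch but no hyperarithmetical one.

Code finite sequences bijectively by positive integers. Given a tree and $m,n>0$, put $m\rhd n$ if $n$ codes a node of the tree that extends the sequence coded by $m$ by one letter. This defines a protocol. Every branch gives a behavior, and every behavior computes a branch. Hence:

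**Lemma 2.**

1. *There is a computable sequence of protocols $P_i$ such that $\{i:T_{P_i}\text{ is nondegenerate}\}$ is $\Sigma^1_1$-complete.*
2. *There is a protocol $P_*$ that has a behavior but no hyperarithmetical behavior.*

## 3 Compact models and runners

We now encode a protocol by finitely many conditional equations, and then remove the conditions.

### 3.1 The clauses of a protocol

We take $P$ to be given by a counter program [10] with $k\ge2$ counters. It has finitely many labels, including a start label $q_0$ and final labels $\mathrm{yes}$ and $\mathrm{no}$. Each nonfinal label $q$ carries one of two instructions:

- increment counter $i$ and go to $q'$;
- if counter $i$ is zero, go to $q'$, and otherwise decrement it and go to $q''$.

Started on $(m,n,0,\dots,0)$, the program always halts. It halts at $\mathrm{yes}$ iff $m\rhd n$.

Our signature has constants $0,1$, unary operations $s,\mathsf{num},\mathsf{dead}$, binary operations $\mathsf{lt},\mathsf{bad},\mathsf{upto}$, and a $(k+2)$-ary operation $\mathsf{at}_q$ for each label $q$. The *numerals* are the terms $\underline n=s^n(0)$.

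We say that a term *holds* if its value is $1$. A *clause* $p_1,\dots,p_j\Rightarrow p$ asserts that $p$ holds under every assignment under which all the premises $p_i$ hold.

The clauses of $P$ are listed below. **Each has an additional, unwritten premise $\mathsf{num}(v)$ for every variable $v$ occurring in it.** We call these premises *guards*.

- **(H1)** $\Rightarrow\mathsf{num}(0)$, and $\Rightarrow\mathsf{num}(sx)$.
- **(H2)** $\Rightarrow\mathsf{lt}(x,sx)$, and $\mathsf{lt}(x,y)\Rightarrow\mathsf{lt}(x,sy)$.
- **(H3)** $\Rightarrow\mathsf{at}_{q_0}(x,y;x,y,0,\dots,0)$, and $\mathsf{at}_{\mathrm{no}}(x,y;\vec z)\Rightarrow\mathsf{bad}(x,y)$. For each increment instruction,
$$\mathsf{at}_q(x,y;\dots,z_i,\dots)\Rightarrow\mathsf{at}_{q'}(x,y;\dots,sz_i,\dots).$$
For each test instruction,
$$\mathsf{at}_q(x,y;\dots,0,\dots)\Rightarrow\mathsf{at}_{q'}(x,y;\dots,0,\dots),$$
$$\mathsf{at}_q(x,y;\dots,sz_i,\dots)\Rightarrow\mathsf{at}_{q''}(x,y;\dots,z_i,\dots).$$
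- **(H4)** $\mathsf{dead}(y)\Rightarrow\mathsf{bad}(x,y)$.
- **(H5)** $\Rightarrow\mathsf{upto}(x,0)$, and $\mathsf{upto}(x,y),\mathsf{bad}(x,y)\Rightarrow\mathsf{upto}(x,sy)$.
- **(H6)** $\mathsf{upto}(x,y),\mathsf{lt}(y,y)\Rightarrow\mathsf{dead}(x)$.
- **(H7)** $\mathsf{dead}(0)\Rightarrow 0$.

Informally, $\mathsf{dead}(m)$ says that a machine cannot go on forever after answering $m$. The term $\mathsf{bad}(m,n)$ says that $n$ is unusable as the next answer, and $\mathsf{upto}(m,n)$ says this of all answers below $n$. The conclusion of (H7) means $0=1$.

### 3.2 From models to runners

**Theorem 1.** *Suppose that continuous operations on a space satisfy the clauses of $P$, that $0\ne1$, and that the sequence of numerals has a cluster point. Then $T_P$ is nondegenerate.*

*Proof.* Let $c$ be a cluster point. The set on which a term holds is closed, since the operations are continuous and the space is Hausdorff. A closed set that contains a tail of the sequence of numerals contains $c$.

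By (H1), $\mathsf{num}$ holds at all numerals, hence at $c$. So all guards used below hold. By (H2), $\mathsf{lt}(\underline i,\underline j)$ holds for $i<j$. Therefore $\mathsf{lt}(\underline i,c)$ holds for all $i$, and so $\mathsf{lt}(c,c)$ holds.

Following the run of the program on $(m,n)$ through (H3), we find:
$$\text{if not } m\rhd n, \text{ then } \mathsf{bad}(\underline m,\underline n)\text{ holds.}\tag{1}$$

We show that $S=\{m:\mathsf{dead}(\underline m)\ne1\}$ is live. It contains $0$ by (H7).

Suppose that $m\in S$ has no successor in $S$. By (1) and (H4), $\mathsf{bad}(\underline m,\underline n)$ holds for every $n$. By (H5), so does $\mathsf{upto}(\underline m,\underline n)$. Hence $\mathsf{upto}(\underline m,c)$ holds. Now (H6) makes $\mathsf{dead}(\underline m)$ hold, a contradiction.

Lemma 1 finishes the proof. ∎

### 3.3 From runners to models

**Theorem 2.** *If $T_P$ is nondegenerate, then the clauses of $P$ are satisfied by continuous operations on $[0,1]$ in which $0$ and $1$ have their usual meanings and $s(x)=(1+x)/2$.*

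*Proof.* Take a live set $S$ and a function $\nu:S\to S$ with $m\rhd\nu(m)$.

The numerals are the points $1-2^{-n}$. Their closure $K$ contains just one more point, namely $1$. In describing subsets of powers of $K$, we identify $K$ with $\mathbb N\cup\{\infty\}$. Then $s$ is the successor function and fixes $\infty$. Assign sets to the remaining symbols as follows.

| Symbol | Set |
|---|---|
| $\mathsf{num}$ | $K$ |
| $\mathsf{lt}$ | all $(x,y)$ with $x<y$ or $y=\infty$ |
| $\mathsf{at}_q$ | all $(x,y;\vec z)$ such that $x=\infty$, or $y=\infty$, or the run on $(x,y)$ visits $(q,\vec z)$ |
| $\mathsf{dead}$ | $K\setminus S$ |
| $\mathsf{bad}$ | $K^2\setminus\{(m,n)\in\mathbb N\times S: m\rhd n\}$ |
| $\mathsf{upto}$ | $K^2\setminus\{(m,y): m\in S,\ y>\nu(m)\}$ |

These sets are nonempty. They are closed, because their complements in the relevant powers of $K$ are open:

- For $\mathsf{dead}$ and $\mathsf{bad}$, the complement consists of isolated points.
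- For $\mathsf{lt}$, it is the union of the sets $[n,\infty]\times\{n\}$ with $n\in\mathbb N$.
- For $\mathsf{upto}$, it is the union of the sets $\{m\}\times(\nu(m),\infty]$ with $m\in S$.
- For $\mathsf{at}_q$, it is a union of sets $\{(m,n)\}\times(K^k\setminus F_{m,n})$ with $m,n\in\mathbb N$. Each $F_{m,n}$ is finite because the program halts.

Interpret a symbol with assigned set $F$ by $\vec x\mapsto1-\mathrm{dist}(\vec x,F)$, using the maximum metric on the cube. This is a continuous operation on $[0,1]$ that holds exactly on $F$.

Because of the guards, we only need to check the clauses for variables in $K$.

- (H1) and (H2) are immediate.
- In (H3), every conclusion holds if $x$ or $y$ is $\infty$. Otherwise the clauses describe the actual run on $(x,y)$.
- (H4) holds because $\mathsf{bad}(x,y)$ can fail only when $y\in S$.
- In (H5), $\mathsf{upto}(x,0)$ always holds. If $\mathsf{upto}(x,y)$ holds and $\mathsf{upto}(x,sy)$ fails, then $x\in S$ and $y=\nu(x)$. So $\mathsf{bad}(x,y)$ fails.
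- In (H6), the second premise forces $y=\infty$. The first then forces $x\notin S$.
- The premise of (H7) fails because $0\in S$. ∎

### 3.4 Clauses in terms of equations

Consider a clause $p_1,\dots,p_j\Rightarrow p$ with variables $\vec x$, now with its guards written out among the $p_i$. We replace it by two equations in a fresh symbol $g$:
$$g(\vec x,p_1,\dots,p_j)=p,\qquad g(\vec x,1,\dots,1)=1.\tag{2}$$

**Lemma 3.** *Equations (2) imply the clause. Conversely, if continuous operations on $[0,1]$ satisfy the clause, then some continuous $g$ satisfies (2).*

*Proof.* If all the $p_i$ hold, the two left-hand sides are equal, so $p=1$.

For the converse, (2) prescribes $g$ continuously on two closed subsets of a cube. One is the graph of $(p_1,\dots,p_j)$. The other is the face where the last $j$ coordinates are $1$. The clause says that the two prescriptions agree on the intersection. Tietze's theorem extends them to the cube. ∎

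To treat noncompact spaces as well, we add fresh operations $\sqcup,d,r$ and the following equations:
$$\begin{gathered}
1\sqcup x=1,\qquad t\sqcup1=1,\qquad t\sqcup(t\sqcup x)=t\sqcup x,\\
t\sqcup st=st,\qquad t\sqcup s(t\sqcup x)=s(t\sqcup x),
\end{gathered}\tag{3}$$
$$d(x,x)=1,\qquad d(sx,sy)=s\,d(x,y),\qquad r\big(sx,d(sx,sy),d(sy,sx)\big)=sy.\tag{4}$$

These hold on $[0,1]$ with $s(x)=(1+x)/2$. Take $\sqcup=\max$ and $d(x,y)=\min(1,1-x+y)$, and let $r(x,a,b)$ be $x+a-b$ truncated to $[0,1]$.

**Lemma 4.** *In a model of (3) and (4) on a tame space $A$, the numerals have a cluster point.*

*Proof.* This is clear if $A$ is compact, so let $A$ be connected and locally compact. Let $B$ be the set of points whose forward orbit under $s$ has compact closure. It suffices to prove $B=A$.

Choose an open neighborhood $U$ of $1$ with compact closure. For $x\in\partial U$ we have $1\sqcup x=1\ne x$. Since $\partial U$ is compact, there is an open neighborhood $V$ of $1$ such that $t\sqcup x\neq x$ for all $t\in V$ and $x\in\partial U$.

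Fix $t\in V$. The set $t\sqcup A$ is connected and contains $1$. Its points are fixed by $t\sqcup-$, so it misses $\partial U$. Hence it lies in $U$. By (3), it also contains $st$ and is closed under $s$. This proves $V\subseteq B$.

By (4), for $n\ge1$ we have
$$s^ny=r\big(s^nx,\ s^nd(x,y),\ s^nd(y,x)\big).$$
So if $d(x,y)$ and $d(y,x)$ lie in $V$, then $x\in B$ implies $y\in B$, and symmetrically. Since $d(x,x)=1$, every $x$ has a neighborhood consisting of such points $y$. Thus $B$ is open, closed and nonempty, and $B=A$. ∎

Let $E_P$ be the theory consisting of (3), (4) and the equations (2) for all clauses of $P$. It is computable from the program of $P$. Theorems 1 and 2 and Lemmas 3 and 4 show that the following are equivalent:

- (o) $T_P$ is nondegenerate;
- (i) $E_P$ has a model on $[0,1]$ in which $0$ and $1$ have their usual meanings;
- (ii) $E_P$ has a model with $0\neq1$ on some tame space.

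## 4 The complexity of compatibility

### 4.1 Exact satisfaction vs. satisfaction up to homotopy

It remains to enforce $0\ne1$ by equations. We do so by making $0$ and $1$ the ends of a homotopy that cannot be stationary.

A space $A$ satisfies a theory *up to homotopy* if it has continuous operations for which the two sides of each equation are homotopic. Here the sides are viewed as maps $A^n\to A$, where $n$ is the number of variables of the equation.

Let $\Delta$ be a theory with equations $\ell_j=\ell'_j$, in symbols disjoint from those of $E_P$. Define $\Delta\langle P\rangle$ to be $E_P$ together with the equations
$$h_j(0,\vec x)=\ell_j(\vec x),\qquad h_j(1,\vec x)=\ell'_j(\vec x),\tag{5}$$
where the $h_j$ are fresh.

**Theorem 3.** *Let $A$ be a tame space that is not compatible with $\Delta$.*

1. *If $A$ is compatible with $\Delta\langle P\rangle$, then $T_P$ is nondegenerate.*
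2. *If $A$ satisfies $\Delta$ up to homotopy, then the converse holds too, and $\mathrm{Comp}(A)$ is $\Sigma^1_1$-hard.*

*Proof.* (1) If $0=1$ in a model of $\Delta\langle P\rangle$ on $A$, then (5) makes it a model of $\Delta$. So $0\ne1$, and statement (ii) of Section 3.4 applies.

(2) Fix operations for $\Delta$ and homotopies $H_j:[0,1]\times A^{n_j}\to A$ from $\ell_j$ to $\ell'_j$. Some equation of $\Delta$ fails at some point, so there is a path between two distinct points of $A$. As $A$ is Hausdorff, there is an embedding $\iota:[0,1]\to A$.

Tietze's theorem, applied in $A$ or in its one-point compactification, gives a continuous $\rho:A\to[0,1]$ with $\rho\iota=\mathrm{id}$.

Suppose that $T_P$ is nondegenerate, and take the model of $E_P$ on $[0,1]$ from statement (i). Transport its operations to $A$ by
$$f^A(x_1,\dots,x_n)=\iota f(\rho x_1,\dots,\rho x_n).$$
By induction, the same formula is valid for every term that is not a variable. No side of an equation of $E_P$ is a variable, so we obtain a model of $E_P$ on $A$. The operations $h_j(u,\vec x)=H_j(\rho u,\vec x)$ satisfy (5).

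Hardness follows by Lemma 2, using the reduction $i\mapsto\Delta\langle P_i\rangle$. ∎

For the matching upper bound, let $A$ be a finite complex or $\mathbb R^n$. A continuous operation can be coded by a function $\mathbb N\to\mathbb N$. The code lists rational approximations to its values at rational points, and a modulus of continuity on each ball of integer radius about the origin. Being a code is an arithmetical property, and so is satisfying an equation. Hence $\mathrm{Comp}(A)$ is $\Sigma^1_1$, uniformly in $A$.

### 4.2 A dichotomy

**Theorem 4.** *Let $A$ be a finite complex. If every theory that $A$ satisfies up to homotopy is compatible with $A$, then $\mathrm{Comp}(A)$ is r.e. Otherwise $\mathrm{Comp}(A)$ is $\Sigma^1_1$-complete.*

*Proof.* The second statement follows from Theorem 3 and the upper bound. For the first, it suffices to enumerate the theories that $A$ satisfies up to homotopy.

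By relative simplicial approximation [21], every map between compact polyhedra is homotopic to a piecewise linear one. Moreover, homotopic piecewise linear maps are joined by a piecewise linear homotopy. So if $A$ satisfies a theory up to homotopy, it does so with operations and homotopies that have semialgebraic graphs.

Enumerate all finite lists of candidate formulas for these graphs, in the language of ordered fields and with free parameters. For each list, form the statement that, for some values of the parameters, the formulas define continuous operations and homotopies as required. This is a first-order sentence about the real field, so its truth is decidable [14]. Accept the theory when a true sentence is found. ∎

### 4.3 Compatibility for some spaces

**Contractible spaces.** A nontrivial contractible space satisfies the theory $\{x=y\}$ up to homotopy and is not compatible with it. This settles both parts of question (a) for the interval.

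**Corollary 1.** *The set $\mathrm{Comp}(A)$ is $\Sigma^1_1$-complete when $A$ is $[0,1]$, any other nontrivial contractible finite complex, or $\mathbb R^n$ with $n\geq1$.*

**All complexes at once.** Theorem 3 also answers question (b).

**Corollary 2.** *The set of theories compatible with some nontrivial finite complex is $\Sigma^1_1$-complete. It is not the set of theories interpretable in the members of any r.e. sequence of theories. The same holds if only connected complexes are allowed.*

*Proof.* If $T_P$ is nondegenerate, then $\{x=y\}\langle P\rangle$ is compatible with the interval. Otherwise it is compatible with no nontrivial compact space. This gives hardness, and the uniform upper bound gives completeness.

An interpretation of one theory in another is witnessed by finitely many terms and equational proofs. So the theories interpretable in the members of an r.e. sequence form an r.e. set. ∎

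**Compact Lie groups.** Both cases of the dichotomy occur among these.

**Corollary 3.** *For a compact connected Lie group $G$, the set $\mathrm{Comp}(G)$ is r.e. if $G$ is a torus, and $\Sigma^1_1$-complete otherwise.*

*Proof.* Each homotopy class of maps between tori contains exactly one continuous homomorphism. Replacing every operation by the homomorphism in its class turns homotopies between terms into equalities. So tori fall under the first case of Theorem 4.

Now let $G$ be nonabelian. The group of homotopy classes of maps $G\times G\to G$ is nilpotent [20]. Hence some nontrivial word $w(x,y)$ of the free group defines a nullhomotopic map. Let $\Delta$ consist of the group axioms and $w(x,y)=e$. Then $G$ satisfies $\Delta$ up to homotopy.

We use three standard facts [5]. A compact group on a manifold is a Lie group. A nonabelian compact connected Lie group contains a free group of rank two. Such a group also has $\pi_3\neq0$. By the first two, a model of $\Delta$ on the space $G$ would be a torus. This contradicts the third. ∎

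**Spheres.** Taylor [16] showed that, for positive $n\ne1,3,7$, the sphere $S^n$ is compatible only with theories satisfiable by projections and constants. So $\mathrm{Comp}(S^n)$ is decidable for these $n$. We can supply the remaining cases.

**Corollary 4.** *The set $\mathrm{Comp}(S^1)$ is r.e. and undecidable. The sets $\mathrm{Comp}(S^3)$ and $\mathrm{Comp}(S^7)$ are $\Sigma^1_1$-complete.*

*Proof.* Corollary 3 covers $S^3$ and the enumerability for $S^1$.

For undecidability, take an equation between two polynomials with coefficients in $\mathbb N$. Form a theory with a unital multiplication and one unary operation per unknown. Translate the equation into it by reading monomials as composites and sums as products. In a model on $S^1$, the degrees of the unary operations solve the original equation. Conversely, an integer solution gives a model by power maps. Solvability in integers is undecidable [9].

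For $S^7$, let $N$ be the order of the finite group $\pi_{14}(S^7)$ [13]. Let $\Delta$ consist of $ex=x$, $xe=x$ and $x^Ny=yx^N$, with powers bracketed to the left. For any unital multiplication on $S^7$, the map $x\mapsto x^N$ has degree $N$.

For the unit octonions, the map $c(x,y)=(xy)(yx)^{-1}$ factors through $S^7\wedge S^7=S^{14}$. Substituting $x^N$ for $x$ multiplies the resulting class in $\pi_{14}(S^7)$ by $N$. Thus $c(x^N,y)$ is nullhomotopic. Multiplying on the right by $yx^N$ shows that $S^7$ satisfies $\Delta$ up to homotopy.

In a model of $\Delta$ on $S^7$, the map $x\mapsto x^N$ would be surjective, so the multiplication would be commutative. This is impossible, because a connected finite complex with a homotopy commutative unital multiplication has the homotopy type of a torus [6]. ∎

**Example 2.** The closed annulus satisfies the group axioms up to homotopy. It is not homogeneous, so it is not compatible with them. Its compatibility problem is therefore $\Sigma^1_1$-complete, while that of the homotopy equivalent circle is r.e.

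## 5 Running with bounded answers

Theorem 1 gives no control over the size of the answers. To gain it, we build a runner whose state also records a precision.

A *modulus* for a model on a finite complex is a function $\omega:\mathbb N\to\mathbb N$ with the following property. Moving each argument of a basic operation by at most $2^{-\omega(k)}$ moves its value by at most $2^{-k}$.

**Theorem 5.** *If $E_P$ has a model on a finite complex with $0\neq1$ and modulus $\omega$, then $P$ has a behavior computable from the Turing jump of $\omega$.*

*Proof.* We may assume that $\omega$ is nondecreasing and that $\omega(k)\ge k$. Write $\omega^j$ for its $j$-th iterate.

The complex is a bounded subset of a Euclidean space. So there is a computable function $M$ such that any list of $M(k)+1$ of its points has two entries at distance at most $2^{-k}$. Put
$$\beta(k)=M(\omega^2(k)),\qquad \gamma(k)=\omega^{\beta(k)+2}(k).$$

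Call a value *$k$-true* if its distance from the constant $1$ is at most $2^{-k}$. Comparing the two equations (2), we get:
$$\text{if all premises of a clause are $\omega(k)$-true, its conclusion is $k$-true.}\tag{6}$$
We apply this only at numerals, where the guards hold exactly.

Let $Y$ be the set of pairs $(m,k)$ such that $\mathsf{dead}(\underline m)$ is not $k$-true. By (H7), $Y$ contains some pair $(0,k_0)$. We claim that for every $(m,k)\in Y$ there is $n<\beta(k)$ with $m\rhd n$ and $(n,\gamma(k))\in Y$.

Write $b=\beta(k)$. Choose $i<j\le b$ such that $\underline i$ and $\underline j$ are at distance at most $2^{-\omega^2(k)}$. Since $\mathsf{lt}(\underline i,\underline j)$ holds, $\mathsf{lt}(\underline i,\underline i)$ is $\omega(k)$-true. By (6) for (H6), $\mathsf{upto}(\underline m,\underline i)$ is not $\omega(k)$-true.

Suppose that $\mathsf{bad}(\underline m,\underline n)$ were $\omega^{b+1}(k)$-true for all $n<i$. Induction using (6) for (H5) would make $\mathsf{upto}(\underline m,\underline n)$ be $\omega^{b+1-n}(k)$-true for all $n\le i$. The case $n=i$ contradicts the previous paragraph.

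So for some $n<i$, the value $\mathsf{bad}(\underline m,\underline n)$ is not $\omega^{b+1}(k)$-true. In particular it differs from $1$, so $m\rhd n$ by (1). By (6) for (H4), $\mathsf{dead}(\underline n)$ is not $\omega^{b+2}(k)$-true. This proves the claim.

Choosing such an $n$ for each state makes $Y$ a runner, with $\mathsf{out}(m,k)=m$ and $\mathsf{next}(m,k)=(n,\gamma(k))$. Its behavior from $(0,k_0)$ satisfies $m_0=0$ and
$$m_{t+1}<\beta(\gamma^t(k_0))\quad\text{for all } t.$$

The finite $\rhd$-chains from $0$ that obey these bounds therefore form an infinite, finitely branching tree. Both the tree and the bounds are computable from $\omega$. By König's lemma, the jump of $\omega$ decides which nodes extend to infinite branches. It therefore computes the leftmost branch. ∎

**Corollary 5.** *There is a theory that is compatible with $[0,1]$ and has no model with a hyperarithmetical modulus on any nontrivial finite complex. In particular, it has no Hölder continuous, semialgebraic or piecewise multilinear model on such a complex.*

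*Proof.* Take $\{x=y\}\langle P_*\rangle$, with $P_*$ from Lemma 2. It is compatible with the interval by Theorem 3.

Every nontrivial model has $0\ne1$. The hyperarithmetical functions are closed under the jump and under relative computability. So Theorem 5 excludes a hyperarithmetical modulus.

Finitely many Hölder continuous operations have a common modulus $k\mapsto ak+b$ with $a,b\in\mathbb N$. Continuous semialgebraic maps on compact semialgebraic sets are Hölder continuous, by the Łojasiewicz inequality [1]. Piecewise multilinear maps, with finitely many polyhedral pieces, are semialgebraic. ∎

## 6 Related work

The compatibility relation has been studied extensively by Taylor, who found homotopical obstructions to it [15,16] and surveyed the case of finite complexes [18]. The result nearest to ours is his undecidability theorem for $\mathbb R$ [17], which Corollary 1 sharpens to an exact classification.

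In [18], he records that no finite complex was known to give a negative answer to either part of question (a). Undecidability for the circle is, however, a short step from his description of $\mathrm{Comp}(S^1)$ by integer linear operations, and we claim little for that part of Corollary 4. That argument depends on degrees of maps. It says nothing about the interval, and it cannot refute enumerability.

Runners are due to Uustalu [19] and are equivalent to the comodels of Power and Shkaravska [11]. From Katsumata, Rivas and Uustalu [7] we take the language of machines, in which well-foundedness of a tree says that the greatest machine is empty. Their paper does not treat topological models or decision problems. Garner [4] describes final comodels in general, and our final runner of behaviors is a simple instance.

Several ingredients of Section 3 have precedents. Describing counter programs by Horn clauses is classical [2]. Encodings of Horn clauses by equations in fresh symbols, similar to (2), are used in automated reasoning [3]. Kozen [8] encoded well-foundedness by an infinitary rule to prove that the Horn theory of $*$-continuous Kleene algebras is $\Pi^1_1$-complete. There the rule is part of the definition of the models. Here it is obtained from compactness, through (H2) and (H6).

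## 7 Conclusion and future work

Finitely many equations can force continuous operations on a compact space to supply a runner for an arbitrary protocol. As a result, compatibility with the interval is as hard as its definition permits. The same is true of every finite complex on which some theory is satisfiable up to homotopy but not exactly.

Some questions remain. We have determined the side of the dichotomy for contractible complexes, spheres and compact connected Lie groups. Is there a geometric description of all complexes on the enumerable side? Which of those have a decidable problem? Our equations use constants in an essential way. How hard is compatibility with the interval when all operations must be idempotent?
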